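\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sgn}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Maximal enhancement of diffusion\\ by slowly oscillating convection rolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalar transport is considered in the flow $\psi=\sin(x+B\sin\omega t)\sin y$, a standard model of oscillating Rayleigh--B\'enard rolls. Simulations show superdiffusion in narrow windows of frequency, where the effective diffusivity grows as $D_0^{-0.18}$ when the molecular diffusivity $D_0$ decreases. We prove that, for every amplitude $B\neq0$ and every sufficiently small $\omega$, the effective diffusivity is of order $D_0^{-1}$, the largest possible, and dispersion at $D_0=0$ is ballistic. No frequency has to be excluded. The transport is due to resonant islands, which advance by one spatial period per oscillation and cover an area at least of order $\omega$. They are obtained from an explicit asymptotic form of the period map and KAM theory.
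\end{abstract}
PACS number(s): 47.52.+j; 05.45.-a.

\section{Introduction}

A tracer in a periodic incompressible flow spreads with an effective diffusivity $D$ that can exceed the molecular value $D_0$ by orders of magnitude. Multiscale techniques express $D$ through an auxiliary equation \cite{BLP,BCVV}, but its behavior as $D_0\to0$ depends on fine properties of the particle trajectories. A classical test case is the chain of laterally oscillating rolls of Solomon and Gollub \cite{SG,CW}. For this flow Castiglione, Crisanti, Mazzino, Vergassola and Vulpiani \cite{CCMVV} found numerically that $D$ has sharp peaks as a function of the frequency $\omega$, and ascribed them to a resonance between the turnover of the particles and the oscillation of the rolls. At one peak they measured $D\sim D_0^{-\beta}$ with $\beta\simeq0.18$ and, for $D_0=0$, a mean-squared displacement $\sim t^\alpha$ with $\alpha\simeq1.4$. At nearby frequencies diffusion appeared normal. Later simulations \cite{CMMV} found a piecewise linear spectrum of moment exponents, again in a very narrow range of parameters (see also \cite{SLF}).

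On the theoretical side, Mezi\'c, Brady and Wiggins \cite{MBW} related the maximal growth $D\sim1/D_0$ to accelerator modes, i.e.\ islands that drift through the lattice of cells. Such islands can be born near a split separatrix, in windows of the parameters \cite{RZ}. Transport by slowly perturbed rolls was described in terms of an adiabatic invariant by Itin, de la Llave, Neishtadt and Vasiliev \cite{ILNV}. The work closest to ours in method is that of Neishtadt, Sidorenko and Treschev \cite{NST} (see also \cite{VNST}). Under symmetry and genericity assumptions, they proved that a slowly pulsating separatrix leaves many stable islands in the region that it sweeps.

We prove here that the flow of Ref.~\cite{CCMVV} has the maximal exponents $\beta=1$ and $\alpha=2$, at any amplitude and for \emph{all} frequencies below a threshold. We know of no earlier proof of this. The resonance needs no tuning of $\omega$, because some particles always have the right value of the adiabatic invariant. The idea of tuning the invariant comes from \cite{NST}, and the form of its jump at a separatrix is classical \cite{Tim,CET,N86}. Those results do not cover the present problem. Here the swept region shrinks to zero with $\omega$, the number of turns per period is independent of the invariant at the two leading orders, and the islands must be shown to drift. All the estimates needed are therefore derived from the equations of motion.

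Section~2 states the result and bounds $D$ in terms of a first integral. In Section~3 the motion along the cell boundaries is reduced to a map. Section~4 deals with its adiabatic invariant and with the resonance condition, and in Section~5 the map is iterated over one period of the rolls. The islands are constructed in Section~6, where the proof is completed. Section~7 contains the conclusions.

\section{The flow and its effective diffusivity}

The velocity is $\bm v=(\partial_y\psi,-\partial_x\psi)$, with
\begin{equation}
\psi(x,y,t)=\sin(x+B\sin\omega t)\,\sin y .
\label{flow}
\end{equation}
The amplitude $\psi_0$ of Ref.~\cite{CCMVV} has been absorbed in the unit of time. A shift by half a period changes the sign of $B$, so we take $B>0$. The effective diffusivity along the chain is \cite{BLP,BCVV}
\begin{equation}
D=D_0+D_0\langle|\bm\nabla w|^2\rangle,\qquad
\partial_tw+\bm v\cdot\bm\nabla w-D_0\Delta w=-v_x ,
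\label{cell}
\end{equation}
where $w$ is periodic in space and time and $\langle\cdot\rangle$ is the average over the periodicities. For particle displacements, $\langle\cdot\rangle$ denotes the average over uniformly distributed initial positions. We put
\begin{equation}
\Lambda=\ln\frac{4}{\pi B\omega},\qquad \mu=\frac1\Lambda,\qquad \eps=\omega\Lambda .
\end{equation}
As $\omega\to0$, $\mu$ tends to zero and $\eps$ is smaller than any power of $\mu$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend on $B$ but not on $\omega$ or $D_0$. A \emph{ballistic island} is a topological disc of initial positions which the flow maps, in one period $2\pi/\omega$, onto its own translate by $\pm2\pi$ in $x$.

\begin{theorem}
For every $B>0$ there is $\omega_0>0$ such that the following statements hold for all $0<\omega<\omega_0$.
\begin{itemize}
\item[(a)] In each direction there are at least $c/(\omega\Lambda^2)$ disjoint ballistic islands per periodicity cell, of total area at least $c\,\omega$.
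\item[(b)] For all $D_0>0$,
\begin{equation}
\frac{c\,\omega^7\Lambda^2}{D_0}\;\le\;D-D_0\;\le\;\frac1{4D_0}.
\label{main}
\end{equation}
\item[(c)] For $D_0=0$, all $q>0$ and all $t\ge\omega^{-2}$,
\begin{equation}
c\,\omega\,(\omega t/2)^q\;\le\;\langle|x(t)-x(0)|^q\rangle\;\le\;t^q .
\label{moments}
\end{equation}
\end{itemize}
\end{theorem}

The upper bounds are elementary. The one in (\ref{moments}) follows from $|v_x|\le1$. Multiplying the equation for $w$ by $w$ gives $D_0\langle|\bm\nabla w|^2\rangle=\langle\psi\,\partial_yw\rangle$, and since $\langle\psi^2\rangle=1/4$ the one in (\ref{main}) follows.

For the lower bound, let $\chi$ be a periodic Lipschitz function which is constant along trajectories. Multiplying the same equation by $\chi$ gives $D_0\langle\bm\nabla w\cdot\bm\nabla\chi\rangle=-\langle v_x\chi\rangle$. By the Schwarz inequality,
\begin{equation}
D-D_0\;\ge\;\frac{\langle v_x\chi\rangle^2}{D_0\,\langle|\bm\nabla\chi|^2\rangle}.
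\label{lower}
\end{equation}
This is a quantitative form of the mechanism of Ref.~\cite{MBW}. Our task is to construct a first integral $\chi$ supported in drifting islands.

\section{Motion along the cell boundaries}

In the frame of the rolls, $\xi=x+B\sin\omega t$, trajectories obey
\begin{equation}
\dot\xi=\sin\xi\cos y+U,\qquad \dot y=-\cos\xi\sin y,\qquad U=B\omega\cos\omega t .
\label{eom}
\end{equation}
The Hamiltonian is $H=\sin\xi\sin y+Uy$, and $\dot H=\dot Uy$. We work in the invariant channel $0<y<\pi$. The equations have three symmetries:
\[
\begin{array}{lll}
\text{glide:}&(\xi,y,t)\to(\xi+\pi,\pi-y,t),& H\to\pi U-H;\\
\text{reversal:}&(\xi,y,t)\to(\pi-\xi,y,-t),& H\to H;\\
\text{mirror:}&(\xi,y,t)\to(-\xi,y,t+\pi/\omega),& H\to-H.
\end{array}
\]

A \emph{lower passage} is a crossing of a line $\xi=\pm\pi/2\pmod{2\pi}$ at a height $y=O(\omega)$. We label it by
\[
\tau=\omega t,\qquad P=\frac{H}{\pi B\omega}.
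\]
The sign of $P$ is the direction of motion along the wall. \emph{Upper passages} are the glide images of lower ones and carry the same labels. The flux of space-time volume through these sections is
\begin{equation}
|dH\wedge dt|=\pi B\,|d\tau\wedge dP| .
\label{flux}
\end{equation}
Two functions will be used throughout:
\[
\ell(P)=1-\mu\ln|P|,\qquad W(P)=\int_0^P\ell(u)\,du .
\]
For complex $P$ near the positive or negative axis, $\ln|P|$ stands for $\ln(\pm P)$. Note that $\ell\asymp1$ for real $P$ with $\omega^2\le|P|\le3$.

\subsection{A quarter of a turn}

\begin{lemma}\label{quarter}
Follow a trajectory forward $(+)$ or backward $(-)$ from a lower passage until it meets the midline $y=\pi/2$. Let $\sigma_\pm$ and $h_\pm$ be the values of $\omega t$ and $H/(\pi B\omega)$ there. These functions are holomorphic for $|\Im\tau|<1$, $\omega^2<|P|<3$ and $P$ within an angle $1/10$ of the real axis. Moreover
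\begin{equation}
\sigma_\pm=\tau\pm\eps\ell(P)+O(\omega^2),\qquad
h_\pm=P\mp\gamma\omega\sin\sigma_\pm+O(\omega^2),
\label{quart}
\end{equation}
where $\gamma=\frac2\pi\int_{-\infty}^0\arctan e^s\,ds$.
\end{lemma}

\begin{proof}
By the reversal and the mirror, it suffices to treat forward motion from $\xi=\pi/2$. Put $p=\pi B\omega P$, $s=t-\tau/\omega$, $A=\tan\frac{\pi-\xi}2$ and $Z=\tan\frac y2$. Then
\[
\frac{dA}{ds}=-A+\frac{2Z^2}{1+Z^2}A-\frac U2(1+A^2),\qquad
\frac{d\ln Z}{ds}=\frac{1-A^2}{1+A^2},
\]
with $A(0)=1$ and $Z(0)=\frac p2[1+O(\omega)]$. Let $s_0=\ln(4/p)=\Lambda\ell(P)$. We claim that
\begin{equation}
A=e^{-s}+O(\omega),\qquad Z=\frac p2\cosh s\,[1+O(\omega)]
\label{AZ}
\end{equation}
in the rectangle $-1\le\Re s\le\Re s_0+1$, $|\Im s|\le1/5$.

Continue the solution along segments from $s=0$, as long as (\ref{AZ}) holds with errors $\omega^{1/2}$. The denominators are then bounded away from zero, and $|Z|\le C|p|e^{\Re s}$. Hence $\int|Z|^2|ds|\le C$ and $Z^2e^{-s}=O(\omega)$. The difference $R=A-e^{-s}$ satisfies
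\[
\frac{dR}{ds}=\Big(-1+\frac{2Z^2}{1+Z^2}\Big)R+O(\omega),
\]
so that $R=O(\omega)$. It follows that $d\ln Z/ds=\tanh s+O(\omega e^{-\Re s}+\omega^2)$. The rectangle has length $O(\Lambda)$, so integration gives the second estimate in (\ref{AZ}). Both errors are much smaller than $\omega^{1/2}$, which proves the claim.

Thus $Z=e^{s-s_0}[1+O(\omega)]+O(\omega e^{-\Re s})$. By Rouch\'e's theorem, $Z=1$ has a unique root near $s_0$, namely $s_1=s_0+O(\omega)$. This gives $\sigma_+$. For real data $s_1$ is the first arrival at the midline, and no line $\xi\in\pi/2+\pi\mathbb Z$ is crossed on the way.

Finally, $H$ changes by $\int_0^{s_1}2\dot U\arctan Z\,ds$. Since $\ddot U=O(\omega^3)$ and $\int|s-s_1||Z||ds|\le C$, we may replace $\dot U$ by its final value $-B\omega^2\sin\sigma_+$ with an error $O(\omega^3)$. The remaining integral is $\pi\gamma+O(\omega)$. This gives $h_+$.
\end{proof}

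\subsection{The separatrix map}

Forward from a lower passage, the midline is met near $\xi=\pi\pmod{2\pi}$. The same is true backward from an upper passage, and in that region a point of the midline is determined by $t$ and $H$. Therefore the passage $(\tau',P')$ which follows $(\tau,P)$ solves
\[
\sigma_-(\tau',P')=\sigma_+(\tau,P),\qquad
h_-(\tau',P')+h_+(\tau,P)=\cos\sigma_+(\tau,P).
\]
By the glide symmetry, the same equations lead from an upper to a lower passage. The terms containing $\gamma$ cancel. With
\[
\sigma=\tau+\eps\ell(P),\qquad \hat P=\cos\sigma-P,
\]
we obtain a separatrix map \cite{Chir} with controlled errors:
\begin{equation}
\cT:\qquad P'=\hat P+O(\omega^2),\qquad \tau'=\sigma+\eps\ell(\hat P)+O(\omega^2).
\label{map}
\end{equation}
The map is holomorphic when $|\Im\tau|<1/2$ and both $P$ and $\hat P$ have modulus between $\omega$ and $2$ and lie within an angle $1/20$ of the real axis. Indeed, take $P'$ and $\tau'-\eps\ell(P')$ as unknowns. The remainders are holomorphic and $O(\omega^2)$ in a polydisc of radius $c\,\omega$, so the equations define a contraction by Cauchy's estimates.

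By (\ref{flux}), $\cT$ preserves $|d\tau\wedge dP|$. Between two consecutive passages $\xi$ advances by $\frac\pi2(\sgn P+\sgn P')$.

\begin{lemma}\label{stab}
Let $(\tau_n,P_n)$, $0\le n\le C/\eps$, be a real orbit of $\cT$ with
\begin{equation}
c\,\eps\le|P_n|\le\frac32,\qquad \sum_n\frac{\omega}{|P_n|}\le C.
\label{good}
\end{equation}
Then the iterates $\cT^n$ are holomorphic, with uniformly bounded derivatives $D\cT^n$, in a complex ball of radius $\asymp\eps$ about $(\tau_0,P_0)$.
\end{lemma}

\begin{proof}
We have $\eps\ell'(P)=-\omega/P$. Cauchy's estimates for the remainders in (\ref{map}) then give
\[
D\cT=\begin{pmatrix}1&0\\-\sin\tau&-1\end{pmatrix}
+O\Big(\eps+\frac\omega{|P|}+\frac\omega{|P'|}\Big).
\]
The matrix shown squares to the identity and changes by $O(\eps)$ in one step. So $D\cT^2$ differs from the identity by terms whose sum along the orbit is bounded, by (\ref{good}). Hence the products are bounded. The same bounds hold for complex orbits as long as they stay within a small multiple of $\eps$ of the real one. By induction on $n$ they do so, if the initial radius is a still smaller multiple of $\eps$.
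\end{proof}

\section{Slow dynamics and the resonance condition}

\subsection{The adiabatic invariant}

Introduce variables $a$ and $b$ with $a+b=\cos\tau$. Along an orbit we set $a_n=P_n$ for even $n$ and $b_n=P_n$ for odd $n$. Regard $(\tau,a)$ as canonical coordinates. The Hamiltonian $W(a)$ moves $\tau$ with speed $\ell(a)$ at fixed $a$, and $-W(b)$ moves $\tau$ with speed $\ell(b)$ at fixed $b$.

Up to $O(\omega^2)$, a step of (\ref{map}) starting at even $n$ is therefore the time-$\eps$ flow of $W(a)$ followed by that of $-W(b)$. For odd $n$ the order is reversed. Thus $\cT$ is a splitting scheme for the Hamiltonian
\[
J=W(a)-W(b).
\]
Denoting its time by $S$, the flow of $J$ is
\begin{equation}
\frac{d\tau}{dS}=\ell(a)+\ell(b),\qquad
\frac{da}{dS}=-\ell(b)\sin\tau,\qquad
\frac{db}{dS}=-\ell(a)\sin\tau .
\label{slow}
\end{equation}

Let $J$ lie in a compact subinterval of $(0,1)$. Its level curves are graphs over $\tau$, with
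\[
a=\tfrac12(\cos\tau+J)+O(\mu),\qquad b=\tfrac12(\cos\tau-J)+O(\mu).
\]
They are invariant under $\tau\to-\tau$ and under
\begin{equation}
(\tau,a,b)\to(\tau+\pi,-b,-a).
\label{half}
\end{equation}
Define $\tau_*\in(0,\pi/2)$ by $W(\cos\tau_*)=J$. Then $b$ vanishes at $\tau=\pm\tau_*$ and $a$ vanishes at $\tau=\pi\pm\tau_*$. We call these points \emph{crossings}. For $|\tau|<\tau_*$ both variables are positive and the particle flies to the right. For $|\tau-\pi|<\tau_*$ it flies to the left, and otherwise it circulates in one cell.

Setting $S=0$ at $\tau=0$ makes $(S,J)$ a second pair of canonical coordinates. Let $\phi(J)$ and $\Phi(J)$ be the values of $S$ at $\tau=\tau_*$ and at $\tau=\pi$. The crossings occur at $S=j\Phi\pm\phi$ with integer $j$. Near the first one we can use $b$ as the variable of integration:
\begin{equation}
S=\phi(J)-\int_0^b\frac{d\tilde b}{\ell(\tilde a)\sin\tilde\tau},\qquad
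W(\tilde a)=J+W(\tilde b),\quad \cos\tilde\tau=\tilde a+\tilde b .
\label{Sb}
\end{equation}
For each small real $\tilde b$ the integrand is analytic in $(J,\mu)$ near $\mu=0$, with bounds independent of $\tilde b$. The reason is that $W(\tilde b)=\tilde b+\mu\tilde b(1-\ln|\tilde b|)$ is small and linear in $\mu$. Away from the crossings the level curves and (\ref{slow}) are analytic in all the variables. Cutting the level curve at small fixed values of $|a|$ and $|b|$, we obtain three facts.
\begin{itemize}
\item[(i)] $\phi$ and $\Phi$ are jointly analytic in $(J,\mu)$ near $\mu=0$, and $\phi=\frac12\arccos J$ at $\mu=0$.
\item[(ii)] Let $r=\min(|a|,|b|)$. Where $r\ge\eps$, the gradients of $S$ and $J$ with respect to $(\tau,a)$ are bounded. Moreover, $r$ is comparable to the distance of $S$ from the nearest crossing time.
\item[(iii)] Near the first crossing, for $|b|\le C\Lambda\eps$,
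\begin{equation}
S=\phi(J)-\frac b\nu+O(\Lambda^2\eps^2),\qquad
\nu=\ell(\cos\tau_*)\sin\tau_* .
\label{local}
\end{equation}
By (i), $\nu\,\phi'(J)=-\frac12+O(\mu)$.
\end{itemize}

\subsection{The number of turns per period}

One period of the rolls contains about $2\Phi(J)/\eps$ passages. This number depends on $J$ only weakly.

\begin{lemma}\label{twist}
There is a closed interval $\mathcal J\subset(0,1)$, independent of $\omega$, in a neighborhood of which $|\Phi'(J)|\asymp\mu^2$.
\end{lemma}

\begin{proof}
By (i), $\Phi=\Phi_0+\mu\Phi_1+\mu^2\Phi_2+O(\mu^3)$, with analytic coefficients, and the expansion can be differentiated in $J$. It is enough to show that $\Phi_0$ and $\Phi_1$ are constant while $\Phi_2$ is not.

Put $\lambda=a-b$. Then $J=\lambda-\mu\kappa(\lambda,\tau)$, where for $0\le\lambda\le1$
\[
\kappa=\frac12\int_{-\lambda}^{\lambda}\ln\frac{|\cos\tau-u|}2\,du
=-2\lambda\ln2-\sum_{n\ge1}\frac{\cos n\tau}{n}\int_{-\lambda}^{\lambda}T_n(u)\,du .
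\]
Here we used the expansion of the logarithm in Chebyshev polynomials $T_n$. Since $dS\,dJ=d\tau\,da$, any smooth $\varphi$ with compact support in $(0,1)$ satisfies
\[
\int\varphi(J)\Phi(J)\,dJ=\frac12\int_0^\pi d\tau\int\varphi(\lambda-\mu\kappa)\,d\lambda .
\]
As $\kappa$ is bounded, we can expand $\varphi$ in powers of $\mu$ and identify the coefficients:
\[
\Phi_0=\frac\pi2,\qquad
\Phi_1=\frac12\frac d{dJ}\int_0^\pi\kappa\,d\tau=-\pi\ln2,
\]
\[
\Phi_2=\frac14\frac{d^2}{dJ^2}\int_0^\pi\kappa^2\,d\tau=2\pi\ln^22+\frac\pi8Q''(J),
\]
where $\kappa$ is evaluated at $\lambda=J$ and
\[
Q(J)=\sum_{n=2,4,\dots}\frac1{n^2}\Big(\int_{-J}^JT_n(u)\,du\Big)^2 .
\]
The function $Q$ is continuous on $[0,1]$, and dominated convergence gives $Q(J)/J^2\to\pi^2/6$ as $J\to0$. If $\Phi_2$ were constant, we would thus have $Q=\pi^2J^2/6$. But
\[
Q(1)=\sum_{n=2,4,\dots}\frac4{n^2(n^2-1)^2}\le\frac19\cdot\frac{\pi^2}6 .
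\]
So $\Phi_2$ is not constant, and we choose $\mathcal J$ where $\Phi_2'\ne0$.
\end{proof}

Let $\eta\in(0,1)$ be a small constant, to be fixed in Section~6. We call $J_*\in\mathcal J$ \emph{resonant} if, for some integers $M$ and $m$,
\begin{equation}
I_*\equiv\frac{\phi(J_*)}{2\eps}=M+\frac1{12},\qquad
\Big|\frac{\Phi(J_*)}{2\eps}-m\Big|\le\eta\mu .
\label{res}
\end{equation}
The second condition synchronizes the particle with the rolls, with $4m$ passages per period.

Resonant values exist for every small $\omega$. The solutions of the first condition are spaced by $\asymp\eps$. From one to the next, $\Phi/(2\eps)$ moves monotonically by $\asymp\mu^2$, and its total variation is $\asymp\mu^2/\eps\gg1$. Each integer in the interior of its range accounts for $\asymp1/\mu$ resonant values. Their total number is therefore
\begin{equation}
\mathcal N\asymp\frac\mu\eps=\frac1{\omega\Lambda^2}.
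\label{count}
\end{equation}

\section{The map over one period of the rolls}

Fix a resonant $J_*$. Along an orbit define
\[
\theta_n=\frac{S_n-n\eps}{2\eps},\qquad I_n=\frac{\phi(J_n)}{2\eps},\qquad
X_n=I_n+\theta_n,\qquad Y_n=I_n-\theta_n .
\]
Near $\tau=0$ we use the coordinates $z=(X_0-I_*,\,Y_0-I_*)$ for the initial lower passage. Let $F$ be the map $\cT^{4m}$ followed by $\tau\to\tau-2\pi$, written in these coordinates. Put
\[
g(u)=\ln|2\sin\pi u| .
\]

\begin{lemma}\label{period}
For real $z$ with $|z_1|,|z_2|\le1/48$, the first $4m$ steps of the orbit satisfy (\ref{good}) and displace the particle by $-2\pi$ in $\xi$. Moreover
\begin{equation}
F(z)=z+\mu\,\bm V(z)+d\,(1,-1)+O(\mu^2),
\label{F}
\end{equation}
\[
\bm V(z)=\Big(-g\big(\tfrac16+2z_2\big),\;g\big(\tfrac16+2z_1\big)\Big),
\]
where $d=2m-\Phi(J_*)/\eps$ obeys $|d|\le2\eta\mu$. The constants do not depend on $J_*$ or $\eta$.
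\end{lemma}

The proof occupies the rest of this section and proceeds by induction along the orbit. We shall see that, from one stretch between crossings to the next, $X$ and $Y$ change by $O(\mu)$. They therefore reach each crossing at a distance at least $1/20$ from $\frac12\mathbb Z$.

\subsection{Between the crossings}

Consider a stretch of the orbit on which $r\ge\Lambda\eps$. Within a distance $O(\eps)$ of such points the vector fields of $W(a)$ and $-W(b)$ are bounded. Their first and second derivatives are $O(1+\mu/r)$ and $O(1+\mu/r^2)$, respectively.

Two consecutive steps form a symmetric splitting, whose terms of order $\eps^2$ agree with those of the exact flow. By Taylor's formula they differ from the time-$2\eps$ flow of $J$ by $O(\omega^2+\eps^3+\eps^3\mu/r^2)$. Since $\eps^3\ll\omega^2$, fact (ii) gives
\[
|J_{n+2}-J_n|+|S_{n+2}-S_n-2\eps|\le C\Big(\omega^2+\frac{\eps^3\mu}{r_n^2}\Big).
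\]
In particular $S$ advances by $2\eps[1+o(1)]$ in two steps. The stretch thus has $O(1/\eps)$ steps and, by (ii), $r_n/\eps$ is comparable to the number of steps from the nearest crossing. The errors add up to at most
\[
C\,\frac{\omega^2}{\eps}+C\eps\mu\sum_{k\ge c\Lambda}\frac1{k^2}=O(\eps\mu^2).
\]
A single unpaired step contributes $O(\eps^2+\eps^2\mu/r)$, which is also $O(\eps\mu^2)$. Hence $X$ and $Y$ are constant on the stretch up to $O(\mu^2)$.

\subsection{Across a separatrix}

At the first crossing $b$ decreases through zero. Take even $n_0<n_1$ such that $b_{n_0}$ and $-b_{n_1}$ lie between $\Lambda\eps$ and $2\Lambda\eps$. Let $Y$, $\tau_*$ and $\nu$ have their values at $n_0$.

As long as $|b_n|\ge c\,\eps$ for odd $n$, each step changes $\tau$ and $a$ by $O(\eps)$. For $O(\Lambda)$ steps they then stay within $O(\Lambda\eps)$ of $\tau_*$ and $\cos\tau_*$. Up to the remainders in (\ref{map}), $b$ changes only under the flow of $W(a)$, and $a$ only under that of $-W(b)$. Consequently
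\begin{align}
b_{n+1}-b_n&=-\eps\nu+O(\Lambda\eps^2),\label{db}\\
a_{n+1}-a_{n-1}&=-2\eps\,\ell(b_n)\sin\tau_*+O(\Lambda\eps^2)\qquad(n\text{ odd}).\label{da}
\end{align}
Using (\ref{local}) at $n_0$ and summing (\ref{db}), we find
\begin{equation}
b_n=2\eps\nu\Big(Y-\frac n2\Big)+O(\Lambda^2\eps^2).
\label{bn}
\end{equation}
Since $Y$ is away from $\frac12\mathbb Z$, this confirms inductively that $|b_n|\ge c\,\eps$ for odd $n$. It also shows that $n_1-n_0=O(\Lambda)$. Using (\ref{local}) again at $n_1$, we see that $Y$ is unchanged by the crossing, up to $O(\Lambda^2\eps)$.

The change of $J$ is
\[
\Delta J=\ell(\cos\tau_*)\,(a_{n_1}-a_{n_0})+\int_{b_{n_1}}^{b_{n_0}}\ell(b)\,db+O(\Lambda^2\eps^2).
\]
Insert (\ref{da}) and (\ref{bn}), and write $\ell(2\eps\nu u)=\ell(2\eps\nu)-\mu\ln|u|$. The constant part cancels between the sum and the integral, leaving
\begin{equation}
\Delta J=2\eps\nu\mu\Bigg[\sum_{\substack{n_0<n<n_1\\ n\text{ odd}}}\ln\Big|Y-\frac n2\Big|
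-\int_{Y-n_1/2}^{Y-n_0/2}\ln|u|\,du\Bigg]+O(\Lambda^3\eps^2).
\label{sum}
\end{equation}
For $0<\zeta<1$, Stirling's formula gives
\[
\sum_{k=0}^{K-1}\ln(k+\zeta)-\int_0^{K+\zeta-1/2}\ln u\,du=\ln\frac{\sqrt{2\pi}}{\Gamma(\zeta)}+O(1/K).
\]
We apply it to the terms with $Y-n/2>0$, with $\zeta$ the fractional part of $Y-\frac12$, and to the remaining terms with $1-\zeta$. In both cases $K\asymp\Lambda$. Since $\Gamma(\zeta)\Gamma(1-\zeta)=\pi/\sin\pi\zeta$, the bracket in (\ref{sum}) equals $g(Y-\frac12)+O(\mu)$. This is the jump law of Refs.~\cite{Tim,CET,N86} in the present setting.

Now $\nu\phi'=-\frac12+O(\mu)$ gives $\Delta I=-\frac\mu2\,g(Y-\frac12)+O(\mu^2)$. As $X=2I-Y$, we conclude that
\[
\Delta X=-\mu\,g\big(Y-\tfrac12\big)+O(\mu^2),\qquad \Delta Y=O(\mu^2).
\]

\subsection{The four crossings}

The same calculation applies at each crossing $S=j\Phi\pm\phi$, with the following changes.
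\begin{itemize}
\item The number $Y$ in (\ref{bn}) is replaced by $(j\Phi\pm\phi)/(2\eps)-\theta$, and this is the quantity conserved across the crossing. By (\ref{res}) it equals $jm+Y+O(\mu)$ for the upper sign and $jm-X+O(\mu)$ for the lower sign. By Lemma~\ref{twist}, $\Phi/\eps$ varies only by $O(\mu^2)$ when $J$ varies by $O(\eps)$. So $Y$, respectively $X$, is conserved up to $O(\mu^2)$.
\item For the lower sign, $\sin\tau_*$ and $\nu$ change sign in (\ref{db}) and (\ref{da}). Hence $\Delta J$ changes sign.
\item For odd $j$, the symmetry (\ref{half}) exchanges $b$ with $-a$. The sum in (\ref{sum}) then runs over even $n$.
\end{itemize}
The function $g$ is even and has period $1$. Up to $O(\mu^2)$, the four jumps are therefore
\[
\begin{array}{c|cccc}
S&\phi&\Phi-\phi&\Phi+\phi&2\Phi-\phi\\ \hline
\Delta X&-\mu\,g(Y+\frac12)&0&-\mu\,g(Y)&0\\[2pt]
\Delta Y&0&\mu\,g(X)&0&\mu\,g(X+\frac12)
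\end{array}
\]
They are $O(\mu)$, which closes the induction. Since $g(u)+g(u+\frac12)=g(2u)$, their sum is $\mu(-g(2Y),g(2X))+O(\mu^2)$.

After $4m$ steps we reduce $\tau$ by $2\pi$, i.e.\ $S$ by $2\Phi(J)$, and reset $n$ to zero. This adds $2m-\Phi(J)/\eps=d+O(\mu^2)$ to $\theta$. As $2I_*\equiv\frac16\pmod1$, formula (\ref{F}) follows.

We have also seen that $|P_n|\ge c\,\eps(1+k)$ at $k$ steps from the nearest crossing. Hence $\sum\omega/|P_n|\le C\mu\ln(1/\eps)\le C$, and (\ref{good}) holds.

It remains to count the passages. The crossings occur at values of $n/2$ within $1/40$ of $I_*$, $m-I_*$, $m+I_*$ and $2m-I_*$, where $I_*=M+\frac1{12}$. Consider $0\le n<4m$.
\begin{itemize}
\item For odd $n$, $P_n>0$ exactly when $n/2<I_*$ or $n/2>2m-I_*$. There are $2M$ such $n$.
\item For even $n$, $P_n<0$ exactly when $|n/2-m|<I_*$. There are $2M+1$ such $n$.
\end{itemize}
Since $P_0$ and $P_{4m}$ are positive, the displacement is
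\[
\pi\sum_{n=0}^{4m-1}\sgn P_n=\pi\big[(4M-2m)+(2m-4M-2)\big]=-2\pi .
\]
This completes the proof of Lemma~\ref{period}. \qed

\section{Ballistic islands and maximal diffusivity}

\subsection{Invariant curves}

In the definition of $z$ we now replace $\phi$ by its tangent at $J_*$. This changes $z$ by $O(\eps)$ and leaves (\ref{F}) valid. The form $d\tau\wedge dP$ becomes a constant multiple, $\asymp\eps^2$, of $dz_1\wedge dz_2$. So $F$ preserves area exactly.

By Lemma~\ref{stab}, $F$ is holomorphic and bounded in a fixed complex neighborhood of the square $|z_i|\le1/50$. The remainder $e$ in (\ref{F}) is therefore bounded in every $C^k$ norm on that square, and it is $O(\mu^2)$ in $C^0$. The interpolation inequality $\|e\|_{C^k}\le C_k\|e\|_{C^0}^{3/4}\|e\|_{C^{4k}}^{1/4}$ yields
\begin{equation}
\|F-\mathrm{id}-\mu\bm V\|_{C^k}\le C_k\,\mu\,(\eta+\mu^{1/2}).
\label{Ck}
\end{equation}

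The field $\bm V$ is Hamiltonian, with
\[
G(z)=f(z_1)+f(z_2),\qquad f(x)=\int_0^x\ln\Big[2\sin\Big(\frac\pi6+2\pi u\Big)\Big]du .
\]
The derivatives of $f$ at the origin are
\[
f_1=0,\qquad f_2=2\pi\sqrt3,\qquad f_3=-4(2\pi)^2,\qquad f_4=8\sqrt3\,(2\pi)^3 .
\]
So $z=0$ is a nondegenerate minimum of $G$. The substitution $f(x)=u^2/2$ gives $x=c_1u+c_2u^2+c_3u^3+\dots$, with
\[
c_1=f_2^{-1/2},\qquad c_3=c_1\,\frac{5f_3^2-3f_2f_4}{72f_2^3}.
\]
The area of $\{G\le E\}$ is then
\[
\int_{u_1^2+u_2^2\le2E}x'(u_1)\,x'(u_2)\,du_1du_2
=2\pi c_1^2E+6\pi c_1c_3E^2+O(E^3)
=\frac E{\sqrt3}+\frac{2\pi}{27}E^2+O(E^3).
\]
Its derivative in $E$ is the period of the orbit $G=E$, which thus has a nonzero derivative for small $E$. In action-angle variables, the time-one map $F_0$ of $\bm V$ is an analytic integrable twist map on a small fixed annulus about the origin.

We use the KAM theorem in the following form, due to P\"oschel \cite{Pos} for flows and given for maps by Shang \cite{Shang}.

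\begin{quote}
Let $F_0(\varphi,\rho)=(\varphi+\Omega(\rho),\rho)$ be analytic on a closed annulus, with $\Omega'\neq0$. There are an integer $k$, a number $\eta_0>0$ and a closed set $\mathcal C$ of positive length with the following property. Every smooth exact area-preserving map within $\eta_0$ of $F_0$ in $C^k$ has invariant curves $\Gamma_\rho$, $\rho\in\mathcal C$, on which it is conjugate to an irrational rotation. These curves are the images of the circles $\rho=\text{const}$ under a single diffeomorphism $C^1$-close to the identity.
\end{quote}

Let $N=\lfloor\Lambda\rfloor$. By (\ref{Ck}), $F$ is a perturbed Euler step of length $\mu$ for $\bm V$. Gronwall's inequality, applied to the iterates and their derivatives, gives $\|F^N-F_0\|_{C^k}\le C(\eta+\mu^{1/2})$ on a small fixed disc about the origin, inside which we take the annulus. The map $F^N$ is exact, because it preserves area on that disc. We fix $\eta$ and then $\omega_0$ so that the KAM theorem applies to $F^N$, for all resonant $J_*$ at once.

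The curves $\Gamma_\rho$ are also invariant under $F$. Indeed, $\Gamma_\rho$ and $F(\Gamma_\rho)$ enclose the origin and bound equal areas, so they intersect. Both are invariant under $F^N$, and the $F^N$-orbit of a common point is dense in $\Gamma_\rho$. Hence they coincide.

Define $\chi(z)$ as the length of the set of $\rho\in\mathcal C$ such that $\Gamma_\rho$ encloses $z$. This function is nonnegative and invariant under $F$. It vanishes outside the outermost curve and equals $|\mathcal C|$ on a fixed disc. By the last assertion of the KAM theorem, its Lipschitz constant is bounded independently of $\omega$ and $J_*$.

\subsection{Transport by the islands}

Consider the trajectories which start inside the outermost curve. By Lemma~\ref{period} they return to the same disc, shifted by $-2\pi$ in $\xi$ and by $2\pi/\omega$ in time. Their positions at $t=0$ thus form a ballistic island, whose area is $\asymp\eps^2$ by (\ref{flux}).

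Such a trajectory makes a lower passage with $|\tau|\le\eps\pmod{2\pi}$ only when $n$ is a multiple of $4m$, since the neighboring lower passages have $|\tau|\simeq4\eps$. Also, the initial squares of different resonant values are disjoint, because their values of $I_*$ differ by integers. Hence the islands overlap neither each other nor their own translates. By (\ref{count}) their total area is
\[
\asymp\mathcal N\eps^2\asymp\mu\eps=\omega .
\]
The mirror symmetry gives the islands moving in the opposite direction. This proves (a).

In one period there are $O(1/\eps)$ passages. So on the islands constructed above
\begin{equation}
|x(t)-x(0)+\omega t|\le C/\eps\qquad\text{for all }t .
\label{drift}
\end{equation}
For $t\ge\omega^{-2}$ the right-hand side is less than $\omega t/2$. This proves (c).

To prove (b), extend the functions $\chi$ of all resonant values as constants along trajectories, and by zero outside the islands. The result is a periodic first integral, still denoted by $\chi$, with $\langle\chi\rangle\asymp\omega$. By incompressibility, $\langle v_x\chi\rangle$ is the $\chi$-weighted average of the long-time velocity of the particles. Thus (\ref{drift}) gives
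\begin{equation}
\langle v_x\chi\rangle=-\omega\langle\chi\rangle .
\label{vchi}
\end{equation}

We finally estimate $\bm\nabla\chi$. Any point of an island lies on a quarter turn adjacent to some passage $n$, with $0\le n\le4m$. Put $t_n=\tau_n/\omega$ and $p_n=\pi B\omega P_n$. By (\ref{AZ}), the position $(\xi,y)$ at a fixed time is a bounded holomorphic function of $(t_n,p_n)$, in discs of radii $c$ and $c|p_n|$. Its derivatives with respect to $t_n$ and $p_n$ are therefore $O(1)$ and $O(1/|p_n|)$. By (\ref{flux}) its Jacobian is $\pm1$. Inverting the matrix, we get $|\bm\nabla p_n|\le C$ and $|\bm\nabla t_n|\le C/|p_n|$. With $|P_n|\ge c\,\eps$ this implies
\[
|\bm\nabla P_n|+|\bm\nabla\tau_n|\le C/\omega .
\]
The matrix $D\cT^n$ is bounded by Lemma~\ref{stab} and has determinant $\pm1$, so its inverse is bounded as well. Passing from $(\tau_0,P_0)$ to $z$ costs a factor $O(1/\eps)$. Hence $\chi$ is Lipschitz, with $|\bm\nabla\chi|\le C/(\omega\eps)$. Its support has area $O(\omega)$, and therefore
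\[
\langle|\bm\nabla\chi|^2\rangle\le\frac{C}{\omega\eps^2}.
\]
Inserting this and (\ref{vchi}) in (\ref{lower}), we obtain
\[
D-D_0\ge\frac{c\,\omega^4\cdot\omega\eps^2}{D_0}=\frac{c\,\omega^7\Lambda^2}{D_0}.
\]
The theorem is proved. \qed

\section{Conclusions}

For slowly oscillating rolls of any amplitude, resonant transport occupies a whole interval of frequencies. Throughout this interval the effective diffusivity grows as $1/D_0$, and all the moments of the noiseless displacement of a uniform cloud are ballistic. These exponents cannot be improved. In particular, normal diffusion and the fractional exponents of Refs.~\cite{CCMVV,CMMV} cannot be the asymptotic behavior of such a cloud for $\omega<\omega_0$.

The result is compatible with the simulations. We have not computed $\omega_0$, and we make no claim about the particular frequencies studied in \cite{CCMVV}. The islands are also very thin, and the lower bound in (\ref{main}) becomes large only for extremely small $D_0$. Fractional exponents may well describe intermediate ranges, or particles released outside the islands. Whether the power of $\omega$ in (\ref{main}) is optimal is left open.

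The mechanism differs from Taylor dispersion in a shear flow, although the dependence on $D_0$ is the same. A resonant particle has no open channel in which it can stay. In each period it is released from a roll, flies to the right, is captured, and later flies to the left. Each flight spans of order $1/(\omega\Lambda)$ cells, and the two cancel in the adiabatic approximation. The resonance locks the phases of release and capture so that one flight is always two cells longer than the other, and this difference accumulates into ballistic transport.

\end{document}
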